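\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newtheorem{rem}{Remark}
\title{Conformal snowflakes and lower bounds\\ for the integral means spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal integral means spectrum $B(t)$ of bounded univalent functions is now known to be at most $t^2/4$ on $[-2,2]$. We estimate it from below with the random conformal snowflakes of Beliaev and Smirnov. A snowflake built from a cross gives $B(1)>0.24$, in place of their bound $0.23$. We also prove that $B(t)>0.21|t|^2$ for all complex $t$ with $0<|t|\le2$, and that for real $t$ the integral means of the derivative of every bounded univalent function are $O((1-r)^{-B(t)})$, with no loss in the exponent.
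\end{abstract}

\section{Introduction}

The rate of decay of the coefficients of bounded univalent functions is an old open problem. Carleson and Jones \cite{CaJo} showed that it is governed by the growth of the length of Green's lines, and that near-extremal domains are fractal. This makes lower bounds hard to prove: one has to choose a good fractal, and then control its Riemann map on all scales at once.

In this paper we give a way to do this with finitely many values of an elementary function. We use it to improve the known lower bound in the coefficient problem, and to bound the integral means spectrum from below on the whole range $|t|\le 2$.

\subsection{Integral means spectrum}

For a bounded univalent function $f$ in the unit disc $\D$ and $t\in\C$ put
$$
\beta_f(t)=\limsup_{r\to1-}\frac{\log\int_0^{2\pi}|f'(re^{i\theta})^t|\,d\theta}{|\log(1-r)|},
\qquad B(t)=\sup_f\beta_f(t).
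$$
The survey \cite{Makarov} explains how the {\em universal spectrum} $B$ is related to harmonic measure. By \cite{CaJo}, the supremum of $\limsup \log(n|a_n|)/\log n$ over bounded univalent functions $\sum a_nz^n$ equals $B(1)$.

Carleson and Jones conjectured that $B(1)=1/4$, and Kraetzer \cite{Kraetzer} that $B(t)=t^2/4$ on $[-2,2]$. In 2026 two preprints of OpenAI \cite{OA1,OA2} proved Brennan's conjecture $B(-2)=1$ and showed that $B(-1)<1/4$. Binder, Ivrii, Prause and Smirnov \cite{BIPS} then proved that $B(t)\le t^2/4$ on $[-2,2]$. They also state that the inequality is strict for $0<|t|<2$, deferring the details.

From below, Pommerenke \cite{Po67,Po75} proved $B(1)>0.17$. Beliaev and Smirnov \cite{BeSm} (see also \cite{Beliaev}) raised this to $B(1)>0.2308$, which is the best rigorous bound we know of. The numerical values reported for their snowflake at $t=1$ do not exceed $0.2362$. Non-rigorous experiments with Julia sets \cite{Kraetzer} give $0.242$. Kayumov \cite{Ka02,Ka06} proved that $B(-1)\ge0.127$ and that $B(t)>t^2/5$ for $0<t\le2/5$. For other $t$, the papers \cite{BeSm,Beliaev} give numerical bounds without error estimates.

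\subsection{Snowflakes and lower bounds}

Our main result removes about half of the gap between $0.2308$ and $1/4$.

\begin{theorem}\label{t:one}
We have $B(1)>0.24$. More precisely, there are a bounded univalent function $f$ and constants $c>0$, $\beta>0.24$ such that
$$
\int_0^{2\pi}|f'(re^{i\theta})|\,d\theta\ge c\,(1-r)^{-\beta},\qquad 0\le r<1 .
$$
\end{theorem}

Hence some bounded univalent function has $|a_n|>n^{-0.76}$ for infinitely many $n$.

\begin{theorem}\label{t:all}
For all complex $t$ with $0<|t|\le2$ we have $B(t)>0.21|t|^2$. For $|t|=1$, and in particular for $t=-1$, we have $B(t)>0.217$.
\end{theorem}

The interest of this bound is in the middle of the range. Near $|t|=2$ it is weaker than the known $B(t)\ge|t|-1$. As $t\to0$ better constants come from the asymptotic variance, see \cite{AIPP,Ivrii,Hedenmalm}.

\begin{theorem}\label{t:noeps}
For every real $t$ and every bounded univalent function $f=\sum a_nz^n$,
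$$
\int_0^{2\pi}|f'(re^{i\theta})|^t\,d\theta=O\big((1-r)^{-B(t)}\big).
$$
In particular $a_n=O(n^{B(1)-1})$.
\end{theorem}

The definition of $B$ gives this only with $B(t)+\epsilon$. For large negative $t$ a bound without $\epsilon$ goes back to Carleson and Makarov \cite{CaMa}. We do not determine $B(1)$, which remains between $0.24$ and $0.25$.

The snowflakes and the operator $P$ used below are due to Beliaev and Smirnov \cite{BeSm}, who randomized a construction of Pommerenke \cite{Po67}. They test $P$ on a function, and so have to check an inequality on a whole interval. We test it on a measure with finitely many atoms. This is possible because integral means are sums of exponentials with positive coefficients. The other new ingredient is a branched building block.

In Section \ref{s:def} we recall the construction, and in Section \ref{s:spectrum} we prove the criterion on which all three theorems rest. Theorem \ref{t:noeps} is proved in Section \ref{s:approx}, Theorem \ref{t:one} in Section \ref{s:one}, and Theorem \ref{t:all} in Section \ref{s:all}. The proof of Theorem \ref{t:one} ends with a finite computation, whose data are listed in the Appendix.

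\section{Conformal snowflake}\label{s:def}

We work in logarithmic coordinates. Let $\HH$ be the upper half-plane. Let $\U$ be the class of univalent maps $\Phi:\HH\to\HH$ such that
$$
\Phi(z+2\pi)=\Phi(z)+2\pi,\qquad \Phi(z)=z+i\capa\Phi+o(1)\quad(\Im z\to\infty),
$$
with a constant $\capa\Phi\ge0$. The formula $\omega(e^{iz})=e^{i\Phi(z)}$ identifies $\U$ with the univalent maps $\omega:\D\to\D$ such that $\omega(0)=0$ and $\omega'(0)>0$. Here $\omega'(0)=e^{-\capa\Phi}$. Every bounded univalent function becomes such an $\omega$ after an affine change of the image. The exterior maps used in \cite{BeSm} are $1/\omega(1/\zeta)$.

\begin{notation}
The branch of $\log\Phi'$ is the one that vanishes at $i\infty$. We write
$$
I_t(\Phi,y)=\frac1{2\pi}\int_0^{2\pi}|\Phi'(x+iy)^t|\,dx,
$$
and we denote the Koebe root transform and the rotation by
$$
K_m\Phi(z)=\Phi(mz)/m,\qquad \Phi_\theta(z)=\Phi(z-\theta)+\theta .
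$$
\end{notation}

Capacities add under composition, and $\capa K_m\Phi=(\capa\Phi)/m$.

\begin{lemma}\label{l:standard}
Let $\Phi\in\U$, $\capa\Phi\le c$ and $z=x+iy\in\HH$. Then
\begin{enumerate}
\item[(i)] $y\le\Im\Phi(z)\le y+c+\log4$;
\item[(ii)] $|\Phi''(z)/\Phi'(z)|\le3/y$;
\item[(iii)] $|\Phi(z)-z|+|\log\Phi'(z)|\le C(c,y_1)$ for $y\ge y_1>0$;
\item[(iv)] $\beta_\omega(t)=\limsup_{y\to0}\log I_t(\Phi,y)/|\log y|$, and for real $t$ the mean $I_t(\Phi,y)$ is comparable to $\int|\omega'(e^{-y+ix})|^tdx$ uniformly in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements are the Schwarz lemma and the classical growth and distortion theorems \cite{Po75}. For (iv) write
$$
\log\omega'(e^{iz})=\log\Phi'(z)+i(\Phi(z)-z).
$$
The last term has bounded real part by (i), which settles the case of real $t$. By (i) and univalence, the image of $(0,2\pi)\times(0,1)$ under $\Phi$ has finite area. So $\Phi(z)-z$, as a function of $e^{iz}$, has finite Dirichlet integral. It is therefore $O(|\log y|^{1/2})$ as $y\to0$, and does not affect the exponent.
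\end{proof}

\begin{definition}[\cite{BeSm}]
Fix a building block $\Phi\in\U$, an integer $k\ge2$ and real numbers $\theta_0,\theta_1,\dots$. Put
$$
F_{-1}(z)=z,\qquad F_n=F_{n-1}\circ K_{k^n}\Phi_{\theta_n}.
$$
The {\em conformal snowflake} is $F=\lim F_n$. It is called {\em random} if the $\theta_n$ are independent and uniform on $[0,2\pi]$.
\end{definition}

\begin{lemma}\label{l:limit}
The limit $F$ exists and belongs to $\U$. For fixed $t$ and $y_1>0$, the means $I_t(F,y_1k^{-n-1})$ and $I_t(F_n,y_1k^{-n-1})$ are comparable, uniformly in $n$ and in the rotations.
\end{lemma}

\begin{proof}
All $F_n$ have capacity at most $2\capa\Phi$. For $m>n$ we have $F_m=F_n\circ K_{k^{n+1}}\Psi$, where $\Psi\in\U$ and $\capa\Psi\le2\capa\Phi$. By Lemma \ref{l:standard}(iii), on the half-plane $\Im z\ge y_1k^{-n-1}$ the map $K_{k^{n+1}}\Psi$ moves points by $O(k^{-n-1})$, and the logarithm of its derivative is bounded. Since the $F_n'$ are locally uniformly bounded, $F_n$ converges.

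The map $K_{k^{n+1}}\Psi$ does not decrease heights. Hence Lemma \ref{l:standard}(ii) shows that $\log F_m'-\log F_n'$ is uniformly bounded on the line $\Im z=y_1k^{-n-1}$. Let $m\to\infty$.
\end{proof}

\section{Spectrum of a conformal snowflake}\label{s:spectrum}

Fix $t$, a block $\Phi$ and $k$. In our coordinates the operator of \cite{BeSm} is
$$
P\nu(y)=\frac1{2\pi}\int_0^{2\pi}|\Phi'(x+iy/k)^t|\;\nu\big(\Im\Phi(x+iy/k)\big)\,dx .
$$
We shall apply it only to very special functions.

\begin{definition}
A function $\nu$ on $(0,\infty)$ is {\em admissible} if $\nu(y)=I_t(F,ay)$ for some $F\in\U$ and $a>0$.
\end{definition}

\begin{lemma}\label{l:adm}
An admissible function is a convergent sum $\sum c_me^{-s_my}$ with $c_m,s_m\ge0$. In particular it is non-increasing and $\log\nu$ is convex. Moreover, $\nu\ge1$ and $|\nu'(y)|\le3|t|\nu(y)/y$.
\end{lemma}

\begin{proof}
Write $(F')^{t/2}=1+\sum_{m\ge1}b_me^{imz}$. By Parseval's identity,
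$$
I_t(F,y)=1+\sum|b_m|^2e^{-2my}.
$$
The bound on $\nu'$ follows from Lemma \ref{l:standard}(ii).
\end{proof}

\begin{lemma}\label{l:rec}
Let $\nu_n(y)=I_t(F_n,yk^{-n-1})$, so that $\nu_{-1}=1$. For any fixed $\theta_0,\dots,\theta_{n-1}$, the average of $\nu_n$ over $\theta_n\in[0,2\pi]$ is $P\nu_{n-1}$.
\end{lemma}

\begin{proof}
Let $z=x+iyk^{-n-1}$ and $u=k^nx-\theta_n$. Then
$$
F_n'(z)=F_{n-1}'\Big(x+k^{-n}\big(\Phi(u+iy/k)-u\big)\Big)\,\Phi'(u+iy/k).
$$
The right side is $2\pi$-periodic in $u$, so we may average over $(x,u)$ instead of $(x,\theta_n)$. For fixed $u$, the average over $x$ of $|(F_{n-1}')^t|$ is $\nu_{n-1}(\Im\Phi(u+iy/k))$.
\end{proof}

\begin{theorem}\label{t:crit}
Let $\mu$ be a finitely supported probability measure on $(0,\infty)$, and let $\lambda>0$. Suppose that
\begin{equation}\label{e:crit}
\int P\nu\,d\mu\ge\lambda\int\nu\,d\mu\qquad\text{for all admissible }\nu .
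\end{equation}
Then there is a sequence of rotations whose snowflake satisfies
$$
I_t(F,y)\ge c\,y^{-\log\lambda/\log k},\qquad 0<y<1,
$$
with $c>0$. The expectation of $I_t(F,y)$ for the random snowflake satisfies the same bound. In particular, $\lambda\le k^{B(t)}$.
\end{theorem}

\begin{proof}
The function $\nu_{n-1}$ is admissible for every choice of rotations. By Lemma \ref{l:rec} and (\ref{e:crit}), the average of $\int\nu_n\,d\mu$ over $\theta_n$ is at least $\lambda\int\nu_{n-1}\,d\mu$. So we can choose $\theta_0,\theta_1,\dots$ one after another so that $\int\nu_n\,d\mu\ge\lambda^{n+1}$ for all $n$. For random rotations this holds in expectation.

Let $y_1$ be the smallest atom of $\mu$. Then $\nu_n(y_1)\ge\int\nu_n\,d\mu$, and Lemma \ref{l:limit} gives $I_t(F,y_1k^{-n-1})\ge c\lambda^{n+1}$. The other values of $y$ are covered by monotonicity. The last claim follows from Lemma \ref{l:standard}(iv).
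\end{proof}

\section{Fractal approximation}\label{s:approx}

Beliaev and Smirnov proved that spectra of snowflakes come arbitrarily close to $B(t)$. With Theorem \ref{t:crit} their idea can be carried out with no loss of constants.

\begin{lemma}\label{l:noeps}
Let $\Phi\in\U$ and $y_*=2(\capa\Phi+\log4)$. For every integer $k\ge2$, condition (\ref{e:crit}) holds with $\mu=\delta_{y_*}$ and $\lambda=I_t(\Phi,y_*/k)$. Hence
$$
I_t(\Phi,y_*/k)\le k^{B(t)} .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:standard}(i), $\Im\Phi(x+iy_*/k)\le y_*/k+y_*/2\le y_*$. An admissible $\nu$ is non-increasing, so $P\nu(y_*)\ge I_t(\Phi,y_*/k)\,\nu(y_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noeps}]
Let $\Phi$ correspond to $f$. For $0<y<1$ take $k=\lceil y_*/y\rceil$. Then
$$
I_t(\Phi,y)\le I_t(\Phi,y_*/k)\le(2y_*/y)^{B(t)},
$$
and we apply Lemma \ref{l:standard}(iv). The bound on $a_n$ is Cauchy's estimate for $f'$ on the circle of radius $1-1/n$.
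\end{proof}

\begin{rem}
If $\beta_\omega(t)>B(t)-\epsilon$, then $I_t(\Phi,y_*/k)>k^{B(t)-\epsilon}$ for infinitely many $k$. So the criterion (\ref{e:crit}) can certify any number smaller than $B(t)$, even with a single atom.
\end{rem}

\section{Estimate of the spectrum at $t=1$}\label{s:one}

In this section $t=1$ and $k=20$. For $t=1$ the quantity $P\nu(y)$ is a weighted length of a Green's line, and we bound it from below by inscribed polygons.

\subsection{Cross domain}

The cosine maps the half-strip $\Pi=\{0<\Re z<\pi,\ \Im z>0\}$ onto the lower half-plane. Define $\Phi:\Pi\to\Pi$ by
\begin{equation}\label{e:block}
\cos\Phi(z)=6G(z)-23,\qquad G(z)=\sqrt{25\cos^2z-9},\quad\Im G<0 .
\end{equation}
The map $\zeta\mapsto6\sqrt{25\zeta^2-9}-23$ sends the lower half-plane conformally onto the lower half-plane minus the segment $[-23,-23-18i]$. It maps $[1,\infty)$ onto itself and $(-\infty,-1]$ onto $(-\infty,-47]$. So $\Phi$ maps each vertical side of $\Pi$ into itself, and it extends by reflection to an element of $\U$ of capacity $\log30$.

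The image of $\Phi$ is $\HH$ minus a periodic row of crosses. Each cross is a vertical slit of height about $4.54$, with two arms attached at height about $3.83$. By symmetry,
\begin{equation}\label{e:length}
P\nu(y)=\frac1\pi\int_{\Gamma_y}\nu(\Im w)\,|dw|,\qquad
\Gamma_y=\{\Phi(x+iy/20):0\le x\le\pi\}.
\end{equation}

\begin{lemma}\label{l:convex}
For $0\le x\le\pi/8$ and $y>0$, the argument of $\Phi'(x+iy)$ lies in $[0,\pi]$ and increases with $x$.
\end{lemma}

\begin{proof}
By continuity we may assume $x>0$. Differentiating (\ref{e:block}) and using $25\sin^2z=16-G^2$, we get
$$
(\Phi')^2=3\Big(1+\frac9{G^2}\Big)\frac{G+4}{3G-11}.
$$
Both $G$ and $G^2=(7+25\cos2z)/2$ lie in the lower half-plane. So both non-constant factors lie in the upper half-plane, and they have positive limits at $i\infty$. This gives $0<\arg\Phi'<\pi$.

Define $x_1\in(0,\pi/2)$ by $\cos^2x_1=202/225$. Then $9G^2-121=225(\cos^2z-\cos^2x_1)$, and logarithmic differentiation gives
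$$
\frac{\Phi''}{\Phi'}=\frac{9\tan z}{G^2}-\frac{23}{36}\big(\cot(z-x_1)+\cot(z+x_1)\big)H,
\qquad H=\frac{11}{4G}+\frac1{4(G+4)} .
$$
Put $\delta=\arctan\tanh2y<\pi/4$. Since $\tan2x\le1$, the arguments of $G^{-2}$ and $H$ lie in $[0,\delta]$. The argument of $\tan z$ lies in $(0,\pi/2)$. For real $u$,
$$
-\cot(u+iy)=\frac{-\sin2u+i\sinh2y}{\cosh2y-\cos2u}
$$
has argument in $(0,\pi-\delta)$, because $\sinh2y>\tanh2y$. Thus each of the three terms of $\Phi''/\Phi'$ has positive imaginary part, and $\partial_x\arg\Phi'=\Im(\Phi''/\Phi')>0$.
\end{proof}

\subsection{Estimates of arcs}

\begin{lemma}\label{l:arc}
Let $\nu$ be admissible, and let $\gamma$ be a subarc of $\Gamma_y$ from $w_0$ to $w_1$. Write
$$
w_1-w_0=\xi+i\eta,\quad \ell=|w_1-w_0|,\quad h=\tfrac12\Im(w_0+w_1),\quad J=\int_\gamma\nu(\Im w)|dw| .
$$
\begin{enumerate}
\item[(a)] If $|\xi|\le|\eta|$, then $J\ge\ell\,\nu(h)$.
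\item[(b)] If $h\ge3.5$ and $|\xi|\le0.22$, then $J\ge(\ell-|\xi|^3/30)\,\nu(h)$.
\item[(c)] If $\xi>0$ and $\gamma$ corresponds to a subinterval of $0\le x\le\pi/8$, then $J\ge\ell\,\nu(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=-\nu'(h)/\nu(h)$ and $w_*=(w_0+w_1)/2$. By Lemma \ref{l:adm}, $0\le s\le3/h$ and $\nu(\Im w)\ge\nu(h)|e^{is(w-w_*)}|$. Hence
$$
\frac J{\nu(h)}\ge\Big|\int_\gamma e^{is(w-w_*)}dw\Big|=\frac2s\Big|\sin\frac{s(\xi+i\eta)}2\Big| ,
$$
where the right side is read as $\ell$ if $s=0$. For real $a,b$,
$$
|\sin(a+ib)|^2=\sin^2a+\sinh^2b\ge(a^2+b^2)\big(1-(a^2-b^2)/3\big).
$$
So $J^2\ge\ell^2\nu(h)^2(1-u)$ with $u=s^2(\xi^2-\eta^2)/12$. This proves (a).

In case (b) we may assume $u>0$. Then $s\le6/7$ and $u<0.003$, so $\sqrt{1-u}\ge1-0.51u$. It remains to note that $\ell(\xi^2-\eta^2)\le|\xi|^3$ and $0.51\,(6/7)^2/12<1/30$.

In case (c), Lemma \ref{l:convex} shows that $\gamma$ turns left, by at most $\pi$ in total. So it lies to the right of its directed chord. Since $\xi>0$, orthogonal projection onto the line of the chord does not decrease the heights of the points of $\gamma$. The projection is $1$-Lipschitz and covers the chord. As $\nu$ is non-increasing, $J$ is at least the integral of $\nu$ over the chord. By convexity this is at least $\ell\,\nu(h)$.
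\end{proof}

\subsection{Almost eigenmeasure of operator $P$}

We take $\mu=\sum\mu_j\delta_{y_j}$ with the following atoms and weights.
\begin{center}
\begin{tabular}{c|ccccccc}
$y_j$&0.1&0.38&0.76&1.28&2&2.88&4\\ \hline
$\mu_j$&0.052&0.103&0.091&0.189&0.122&0.166&0.277
\end{tabular}
\end{center}
These numbers, like the constants in (\ref{e:block}), were found by trial. The proof does not depend on how they were chosen.

In each $\Gamma_{y_j}$ we inscribe the polygon listed in the Appendix. The list shows that every chord with $h\ge3.5$ satisfies (b) of Lemma \ref{l:arc}, and every other chord satisfies (a) or (c). To a chord of the $j$-th polygon we assign a point mass at $h$. Its weight is $\mu_j(\ell-|\xi|^3/30)$ if $h\ge3.5$, and $\mu_j\ell$ otherwise.

Divide these point masses into twelve groups, according to the ranges of $h$ in the first column of Table \ref{tab}. For each group the table gives an upper bound $h_g$ for its barycentre and a lower bound $m_g$ for its total mass. Admissible functions are positive, convex and non-increasing. So (\ref{e:length}), Lemma \ref{l:arc} and Jensen's inequality give
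\begin{equation}\label{e:groups}
\pi\int P\nu\,d\mu\ge\sum_{g=1}^{12}m_g\,\nu(h_g).
\end{equation}

It remains to compare the right side with $\int\nu\,d\mu$. We use the standard test for third order stochastic dominance. Put
$$
\sigma=\sum_gm_g\delta_{h_g}-6.448\,\mu,\qquad R(y)=\frac12\int\max(y-h,0)^2\,d\sigma(h).
$$

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|r|r|r|r|r|}\hline
group&atom&mass in $\sigma$&$R''$&$10^3R'$&$10^3R$&$10^3\min R$\\ \hline
$[0,0.1)$&0.0500&0.1353&0.1353&0&0&\\
&0.1&$-0.335296$&$-0.2000$&6.77&0.169&\\
$[0.1,0.2)$&0.1380&0.1861&$-0.0139$&$-0.83$&0.282&\\
$[0.2,0.35)$&0.2690&0.2619&0.2480&$-2.66$&0.053&0.039\\
&0.38&$-0.664144$&$-0.4161$&24.87&1.29&\\
$[0.35,0.55)$&0.4353&0.3512&$-0.0649$&1.86&2.03&\\
$[0.55,0.75)$&0.6392&0.3388&0.2739&$-11.38$&1.05&0.82\\
&0.76&$-0.586768$&$-0.3129$&21.70&1.68&\\
$[0.75,1)$&0.8925&0.4606&0.1477&$-19.76$&1.81&0.49\\
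$[1,1.35)$&1.2003&0.6233&0.7710&25.70&2.72&\\
&1.28&$-1.218672$&$-0.4477$&87.15&7.22&\\
$[1.35,1.75)$&1.5442&0.5685&0.1208&$-31.13$&14.62&10.61\\
&2&$-0.786656$&$-0.6658$&23.94&12.98&\\
$[1.75,2.3)$&2.0547&0.6641&$-0.0017$&$-12.48$&13.29&\\
$[2.3,2.9)$&2.6490&0.5948&0.5931&$-13.51$&5.57&5.42\\
&2.88&$-1.070368$&$-0.4773$&123.49&18.27&\\
$[2.9,3.5)$&3.1961&0.5596&0.0823&$-27.39$&33.46&28.90\\
&4&$-1.786096$&$-1.7038$&38.77&38.04&\\
$[3.5,\infty)$&4.0265&1.7063&0.0025&$-6.38$&38.47&30.32\\ \hline
\end{tabular}
\caption{The measure $\sigma$. A row with a group gives $h_g$ and $m_g$; the other rows give $y_j$ and $-6.448\mu_j$. The values of $R'$ and $R$ are taken at the atom, and $R''$ and $\min R$ refer to the interval that follows it.}
\label{tab}
\end{table}

\begin{lemma}\label{l:dom}
For every admissible $\nu$ we have $\int\nu\,d\sigma\ge0$.
\end{lemma}

\begin{proof}
The function $R$ is $C^1$ and vanishes on $[0,0.05]$. Between consecutive atoms $R''$ is constant and equals the mass of $\sigma$ to the left. So the last four columns of Table \ref{tab} are computed from the exact numbers in the second and third columns.

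The derivative $R'$ passes from negative to positive values on seven intervals, the last of which is unbounded. On each of them the minimum of $R$ equals $R-(R')^2/(2R'')$, evaluated at the left endpoint. All seven minima are positive, so $R\ge0$. Hence for $s>0$
$$
\int e^{-sh}\,d\sigma(h)=s^3\int_0^\infty e^{-sy}R(y)\,dy\ge0 .
$$
For $s=0$ the left side is $0.0025$. Now apply Lemma \ref{l:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
By (\ref{e:groups}) and Lemma \ref{l:dom}, condition (\ref{e:crit}) holds with $\lambda=6.448/\pi$. Since
$$
\lambda>2.0524>20^{0.24}=2.05233\ldots,
$$
the result follows from Theorem \ref{t:crit} and Lemma \ref{l:standard}(iv).
\end{proof}

\section{Estimates of the spectrum for other values of $t$}\label{s:all}

Here one atom and one value of $\Phi'$ are enough.

\begin{lemma}\label{l:point}
Let $t\in\C\setminus\{0\}$, let $k\ge2$ be an integer, and let $0<\rho^k<\tau<\rho<1$. Then
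\begin{equation}\label{e:point}
B(t)\log k\ge|t|\log\frac{(1+\rho)(1-\tau)}{(1-\rho)(1+\tau)}
+\log\Big(1-\rho^2(\rho/\tau)^{2/(k-1)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $v=-\log\rho$ and $Y=-\log\tau$. We first construct a block $\Phi$ with
\begin{equation}\label{e:grunsky}
\Im\Phi(iv)=Y,\qquad t\log\Phi'(iv)=|t|\log\frac{(1+\rho)(1-\tau)}{(1-\rho)(1+\tau)} .
\end{equation}
This is the classical Loewner argument behind Grunsky's description of the range of $\log(zf'/f)$. For a continuous unimodular function $\kappa$ of time, the equation
$$
\dot\omega=-\omega\,\frac{1+\kappa\omega}{1-\kappa\omega},\qquad\omega|_{\text{time }0}=\mathrm{id},
$$
defines univalent maps $\omega:\D\to\D$ with $\omega(0)=0$ and $\omega'(0)>0$, see \cite{Po75}. Let $\zeta=\kappa\,\omega(\rho)$ and $r=|\zeta|$. Since $\Phi'(iv)=\rho\,\omega'(\rho)/\omega(\rho)$, the time derivatives are
$$
\big(\log\Phi'(iv)\big)^{\textstyle\cdot}=-\frac{2\zeta}{(1-\zeta)^2},\qquad
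\dot r=-\frac{r(1-r^2)}{|1-\zeta|^2}.
$$
The Koebe function is starlike. So on each circle $|\zeta|=r$ there is a unique point $\zeta(r)$, smooth in $r$, at which $-t\zeta/(1-\zeta)^2>0$. Solve
$$
\dot W=-W\,\frac{1+\zeta(|W|)}{1-\zeta(|W|)},\qquad W(0)=\rho,
$$
and take $\kappa=\zeta(|W|)/W$. Then $\omega(\rho)=W$, and the time derivative of $t\log\Phi'(iv)$ equals $-2|t|\dot r/(1-r^2)$. Stopping when $r=\tau$ gives (\ref{e:grunsky}).

Now put $b=(Y-v)/(k-1)$ and $y=kb$. Our assumptions say that $0<b<v$. Let $\nu$ be admissible and $s=-\nu'(y)/\nu(y)$, so that $\nu(h)\ge\nu(y)e^{-s(h-y)}$ for all $h>0$. The function
$$
g(z)=\Phi'(z)^{t/2}\,e^{is(\Phi(z)-z)/2}
$$
is a power series in $e^{iz}$. By the Cauchy--Schwarz inequality for its coefficients,
\begin{align*}
P\nu(y)&\ge\nu(y)\,e^{s(y-b)}\,\frac1{2\pi}\int_0^{2\pi}|g(x+ib)|^2dx\\
&\ge\nu(y)\,e^{s(y-b)}\big(1-e^{-2(v-b)}\big)|g(iv)|^2 .
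\end{align*}
We have $|g(iv)|^2=|\Phi'(iv)^t|e^{-s(Y-v)}$ and $y-b=Y-v$, so $s$ cancels. Thus (\ref{e:crit}) holds with $\mu=\delta_y$ and $\lambda=|\Phi'(iv)^t|(1-e^{-2(v-b)})$. Theorem \ref{t:crit} gives (\ref{e:point}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $p=|t|$. For $0<p\le3/4$ take $k=20$, $\rho=2p/3\le1/2$ and $\tau=\rho/20$. (The same optimization, with the same number $20$, appears in \cite{AIPP}.) By its Taylor series, the first logarithm in (\ref{e:point}) is at least $1.9\rho+0.666\rho^3$. Also $20^{2/19}<1.371$, and $-\log(1-u)\le u+0.66u^2$ for $0\le u\le1.371/4$. Hence
$$
B(t)\log20\ge1.479\rho^2-0.242\rho^4\ge1.418\rho^2>0.63p^2>0.21p^2\log20 .
$$

For larger $p$ we use three linear bounds that follow from (\ref{e:point}).
\begin{center}
\begin{tabular}{|c|c|c|l|c|}\hline
$k$&$\rho$&$\tau$&\quad$B(t)\ge$&used for\\ \hline
20&$5/9$&$1/27$&$0.39344\,p-0.17639$&$0.75\le p\le1.1$\\
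50&$5/6$&$1/10$&$0.5616\,p-0.3619$&$1.1\le p\le1.5$\\
$k\to\infty$&$e^{-2/k}$&$e^{-1}$&$p-1$&$1.5\le p\le2$\\ \hline
\end{tabular}
\end{center}
Each bound exceeds $0.21p^2$ at both ends of its interval, and hence on the whole interval by convexity. At $p=1$ the first one gives $B(t)>0.217$.
\end{proof}

\section{Appendix: the polygons}

An entry ``$d$: $X$, $Y$'' for the curve $\Gamma_y$ records the vertex
$$
\Phi\big(\pi d/180+iy/20\big)=X+iY .
$$
The vertices are defined exactly by $d$, and the coordinates shown are accurate to $10^{-4}$. They are obtained from $W=6G-23$ by
$$
2\cos X=|W+1|-|W-1|,\qquad 2\cosh Y=|W+1|+|W-1| .
$$
The arithmetic was carried out directly to five decimal places, without interval-arithmetic software. The numbers $h_g$ and $m_g$ in Table \ref{tab} were then rounded in the safe direction by at least $3\cdot10^{-5}$. As a check, the seven polygons have lengths $8.4724$, $7.8724$, $7.3675$, $6.8664$, $6.3441$, $5.8528$ and $5.3688$.

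{\small\raggedright
\paragraph{$y=0.1$.}
0: 0, 0.0306; 12: 1.3942, 0.0401; 16.5: 2.1672, 0.0660; 18: 2.5993, 0.1155; 18.5: 2.8236, 0.1953; 18.8: 2.9496, 0.3219; 19.3: 3.0286, 0.5426; 22: 3.0921, 1.1899; 28: 3.1136, 1.9449; 40: 3.1237, 2.8546; 52: 3.1138, 3.6282; 53: 3.0858, 3.7467; 53.5: 3.0285, 3.7966; 57: 2.8203, 3.8688; 66: 2.6168, 3.9673; 90: 2.4772, 4.0675; 114: 2.6215, 3.9756; 123: 2.8274, 3.8902; 126.5: 3.0366, 3.8703; 127: 3.0940, 3.9060; 128: 3.1223, 3.9952; 180: $\pi$, 4.5432.

\paragraph{$y=0.38$.}
0: 0, 0.1163; 9: 1.0018, 0.1328; 14: 1.6860, 0.1757; 16.5: 2.1414, 0.2442; 18: 2.4985, 0.3700; 18.8: 2.6920, 0.5223; 19.5: 2.8073, 0.6947; 21: 2.9204, 1.0257; 24: 2.9966, 1.4991; 31: 3.0509, 2.2173; 42: 3.0756, 2.9780; 50: 3.0665, 3.4665; 52.5: 3.0281, 3.6552; 53.5: 2.9783, 3.7306; 55: 2.8917, 3.7940; 60: 2.7196, 3.8873; 70: 2.5620, 3.9903; 90: 2.4770, 4.0676; 110: 2.5767, 4.0132; 120: 2.7432, 3.9416; 125: 2.9206, 3.9146; 126.5: 3.0089, 3.9369; 127.5: 3.0600, 3.9836; 130: 3.1016, 4.0954; 138: 3.1237, 4.2814; 180: $\pi$, 4.5433.

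\paragraph{$y=0.76$.}
0: 0, 0.2322; 7: 0.7608, 0.2503; 12: 1.3756, 0.3013; 15: 1.8183, 0.3791; 17: 2.1669, 0.4964; 18.5: 2.4377, 0.6702; 20: 2.6408, 0.9197; 22: 2.7833, 1.2472; 26: 2.9002, 1.7554; 34: 2.9815, 2.4562; 45: 3.0124, 3.1571; 50.5: 2.9898, 3.4898; 53: 2.9343, 3.6503; 55: 2.8554, 3.7450; 60: 2.7030, 3.8616; 70: 2.5532, 3.9797; 86: 2.4768, 4.0621; 90: 2.4763, 4.0682; 94: 2.4824, 4.0692; 110: 2.5826, 4.0252; 120: 2.7502, 3.9688; 125: 2.9132, 3.9654; 127: 2.9967, 4.0050; 129.5: 3.0586, 4.0903; 135: 3.0976, 4.2298; 154: 3.1260, 4.4568; 180: $\pi$, 4.5438.

\paragraph{$y=1.28$.}
0: 0, 0.3894; 6: 0.6388, 0.4103; 10.5: 1.1566, 0.4652; 13: 1.4742, 0.5258; 15: 1.7497, 0.6061; 17.5: 2.1107, 0.7828; 19.5: 2.3661, 1.0069; 22: 2.5769, 1.3312; 26: 2.7433, 1.7895; 34: 2.8736, 2.4675; 45: 2.9259, 3.1569; 50.5: 2.8998, 3.4712; 54: 2.8280, 3.6542; 58: 2.7202, 3.7859; 70: 2.5397, 3.9660; 84: 2.4747, 4.0547; 90: 2.4745, 4.0696; 96: 2.4889, 4.0730; 110: 2.5891, 4.0420; 122: 2.8064, 4.0036; 126: 2.9290, 4.0338; 129.5: 3.0154, 4.1142; 135: 3.0689, 4.2366; 154: 3.1154, 4.4584; 174: 3.1362, 4.5405; 180: $\pi$, 4.5448.

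\paragraph{$y=2$.}
0: 0, 0.6030; 5: 0.5148, 0.6233; 9: 0.9439, 0.6759; 12: 1.2842, 0.7498; 15: 1.6403, 0.8753; 18: 1.9884, 1.0811; 21: 2.2701, 1.3643; 25: 2.5036, 1.7633; 31: 2.6783, 2.2746; 39: 2.7823, 2.8142; 47: 2.8095, 3.2662; 52: 2.7727, 3.5210; 56: 2.7039, 3.6825; 62: 2.6022, 3.8332; 72: 2.5046, 3.9703; 83: 2.4673, 4.0483; 90: 2.4706, 4.0727; 97: 2.4932, 4.0815; 108: 2.5734, 4.0702; 118: 2.7157, 4.0509; 124: 2.8493, 4.0680; 128: 2.9425, 4.1212; 133: 3.0152, 4.2152; 141: 3.0652, 4.3378; 155: 3.1029, 4.4686; 171: 3.1290, 4.5374; 180: $\pi$, 4.5472.

\paragraph{$y=2.88$.}
0: 0, 0.8550; 5: 0.4907, 0.8804; 9: 0.8923, 0.9435; 12: 1.2003, 1.0263; 15: 1.5084, 1.1520; 18: 1.7986, 1.3301; 21: 2.0446, 1.5537; 25: 2.2829, 1.8782; 31: 2.4939, 2.3317; 39: 2.6333, 2.8381; 47: 2.6802, 3.2640; 52: 2.6612, 3.4942; 56: 2.6204, 3.6443; 62: 2.5516, 3.8025; 72: 2.4780, 3.9566; 83: 2.4541, 4.0472; 90: 2.4635, 4.0784; 97: 2.4912, 4.0941; 108: 2.5766, 4.0965; 118: 2.7142, 4.0966; 124: 2.8284, 4.1238; 128: 2.9039, 4.1678; 133: 2.9735, 4.2415; 141: 3.0344, 4.3497; 155: 3.0864, 4.4745; 171: 3.1235, 4.5418; 180: $\pi$, 4.5514.

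\paragraph{$y=4$.}
0: 0, 1.1577; 4: 0.3639, 1.1755; 8: 0.7290, 1.2319; 12: 1.0926, 1.3353; 16: 1.4416, 1.4958; 20: 1.7509, 1.7139; 25: 2.0490, 2.0347; 31: 2.2825, 2.4211; 38: 2.4405, 2.8263; 45: 2.5193, 3.1790; 52: 2.5332, 3.4784; 59: 2.5001, 3.7042; 67: 2.4567, 3.8729; 75: 2.4340, 3.9801; 83: 2.4339, 4.0494; 90: 2.4512, 4.0884; 97: 2.4850, 4.1123; 105: 2.5457, 4.1269; 113: 2.6345, 4.1370; 121: 2.7534, 4.1620; 128: 2.8657, 4.2186; 135: 2.9509, 4.3010; 149: 3.0419, 4.4426; 160: 3.0836, 4.5121; 172: 3.1196, 4.5516; 180: $\pi$, 4.5590.
\par}

\end{document}
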